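\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\UM}{\mathbf{U}(M)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\om}{\mathring\omega}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{nonumcor}{Corollary}

\begin{document}

\title{Small Hamiltonian Stationary Tori of Arbitrary Proportions}
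\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every sufficiently small Lagrangian product torus in a compact K\"ahler manifold is Hamiltonian isotopic to a smooth, embedded, Hamiltonian stationary torus, whatever the ratios of its radii $r_1\geq\dots\geq r_n$. When $r_1r_2/r_n$ is small, we find a Hamiltonian stable torus with the same radii and locate it by means of the holomorphic sectional curvature. This range is optimal up to a constant for $n\geq3$.
\end{abstract}

\section{Introduction and Statement of Results}

Let $(M,g,\omega,J)$ be a compact, connected K\"ahler manifold of complex dimension $n\geq2$. A closed Lagrangian submanifold of $M$ is \emph{Hamiltonian stationary} if its volume is critical under Hamiltonian deformations. It is \emph{Hamiltonian stable} if, in addition, the second variation under these deformations is non-negative. The basic existence problem asks which Hamiltonian isotopy classes have a smooth stationary representative. The simplest classes are those of the product tori $\{|z_1|=r_1,\dots,|z_n|=r_n\}$ in a Darboux chart, and they are the subject of this paper.

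Oh \cite{oh} proved that the product tori of $\C^n$ are stationary and stable. Schoen and Wolfson \cite{sw} developed a minimization theory for Lagrangian surfaces, in which singular points can occur. Smooth small tori in curved manifolds have been obtained by perturbation, on the pattern of the constant mean curvature spheres of Ye \cite{ye} and of Pacard and Xu \cite{px}. Butscher and Corvino \cite{bc} treated $n=2$ under a non-degeneracy hypothesis on the curvature. Joyce, Lee and Schoen \cite{jls} showed, with no curvature hypothesis and for any compatible metric on a compact symplectic manifold, that every rigid stationary Lagrangian of $\C^n$ can be transplanted into $M$ at all small scales. Lee \cite{lee} gave a curvature condition that locates the tori in K\"ahler manifolds of any dimension. Legendre and Rollin \cite{lr} studied the related problem of deforming toric fibres.

In \cite{bc,jls,lee} the estimates are made for a torus of fixed proportions, and the admissible scale depends on the ratios $r_i/r_j$. These arguments therefore do not reach all the product tori in any one ball. Our purpose is to remove this dependence.

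We need some notation to state the result. Each element $\cU$ of the unitary frame bundle $\UM$ determines a Darboux chart $\Upsilon_\cU$, described in Section \ref{sec:charts}. For $r_1\geq\dots\geq r_n>0$, let $\Sigma_r(\cU)$ be the image under $\Upsilon_\cU$ of the product torus of radii $r$. Its Hamiltonian isotopy class does not depend on $\cU$. Fix an integer $\ell\geq2n+8$. A \emph{$\delta$-perturbation} of $\Sigma_r(\cU)$ is a Lagrangian torus with a parametrization
\[
\theta\longmapsto\Upsilon_\cU\big((r_1\me^{\mi\theta_1},\dots,r_n\me^{\mi\theta_n})+v(\theta)\big),\qquad |v|\leq\delta r_1,\qquad \Big\|\frac{\partial v}{\partial\theta_j}\Big\|_{C^\ell(\T^n)}\leq\delta r_j,
\]
whose $\theta_j$-circles enclose symplectic area $\pi r_j^2$ in the chart. Let $\mathit{Diag}\subset U(n)$ be the diagonal subgroup and define
\[
\mathcal F_r:\UM/\mathit{Diag}\to\R,\qquad \mathcal F_r([\cU]):=\sum_j r_j^2R_{j\bar jj\bar j},
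\]
where the curvature components are taken in the frame $\cU$, with the conventions of \cite{lee}. This is Lee's function. As noted in \cite{lee}, it differs from the expression in the Ricci curvature given in \cite{bc}. Finally, let $\Gamma(r)\subset\R$ be the group generated by the numbers $r_j^2-r_n^2$.

\begin{mainthm}
There are constants $\eps,C>0$, depending only on $M$ and $\ell$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $r_1r_2\leq\eps r_n$, there is a smooth function $\mathcal W_r$ on $\UM/\mathit{Diag}$ with $\|\mathcal W_r-\mathcal F_r\|_{C^1}\leq C\|r\|^4$ such that, at every critical point $[\cU]$ of $\mathcal W_r$, the torus $\Sigma_r(\cU)$ has a smooth, embedded, Hamiltonian stationary $\delta$-perturbation with $\delta=Cr_1^2r_2/r_n$. At a maximum of $\mathcal W_r$ this torus is Hamiltonian stable.

\item[\rm(b)] For every $r$ with $\|r\|\leq\eps$, the Hamiltonian isotopy class of $\Sigma_r$ contains a smooth, embedded, Hamiltonian stationary torus. It can be chosen stable, except possibly when $r_2>r_n$ and $\Gamma(r)$ is cyclic. If $n\leq3$, some $\Sigma_r(\cU)$ has a Hamiltonian stationary $\delta$-perturbation, where $\delta\to0$ as $\|r\|\to0$. This part holds for any compatible metric on a compact, connected symplectic manifold.

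\item[\rm(c)] Suppose that $n\geq3$ and that $M$ is a quotient of complex hyperbolic space. If $r=(\rho,\rho,s,\dots,s)$ with $\rho\leq\eps$ and $s\leq\eps\rho^2$, then no $\eps$-perturbation of any $\Sigma_r(\cU)$ is both Hamiltonian stationary and Hamiltonian stable.
\end{enumerate}
\end{mainthm}

For $n=2$ the hypothesis of (a) is just $r_1\leq\eps$. Thus in the dimension considered in \cite{bc} we obtain a stable torus for every pair of small radii, with uniform estimates. For $n\geq3$, part (c) shows that (a) becomes false if $\eps$ is replaced by a large constant, however small $\|r\|$ may be. Applying the Brouwer degree to the gradient of $\|r\|^{-2}\mathcal W_r$ gives the following uniform version of the existence statement in \cite{lee}.

\begin{nonumcor}
Let $\hat r$ be a unit vector with $\hat r_1\geq\dots\geq\hat r_n\geq0$, and let $[\cU_0]$ be a non-degenerate critical point of $\mathcal F_{\hat r}$. If $r_1r_2\leq\eps r_n$ and $d:=\|r\|^2+\big\|r/\|r\|-\hat r\big\|$ is small, then $\Sigma_r(\cU)$ has a Hamiltonian stationary perturbation as in {\rm(a)} for some $\cU$ at distance $\mathcal O(d)$ from $\cU_0$.
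\end{nonumcor}

The proof follows the variational reduction of \cite{jls}, but three new difficulties appear. First, a thin torus may have to move by much more than its smallest radius, so it cannot be treated as a normal graph. We use a different parametrization, which remains regular when ratios of radii become zero. Second, the small circles can be rotated into one another at almost no cost, by amounts that vary along the large circles. This produces an unbounded number of small eigenvalues. Third, for $n\geq3$ the deformation $z_n=cz_1z_2$ is neutral to second order as $r_n\to0$ and decreases volume to fourth order. It is responsible for the threshold $r_n\sim r_1r_2$.

Beyond this threshold we maximize volume in finitely many directions. For $n\geq4$ we first use Chekanov's classification \cite{ch,cs} to pass to a suitable product torus in the same class. That classification was applied to the volume functional by Viterbo \cite{vi} and by Iriyeh and Ono \cite{io}. When $\Gamma(r)$ is not cyclic, it reduces the first two assertions of (b) to tori of bounded proportions, to which the method of \cite{jls} already applies. Unstable torus orbits in complex hyperbolic space were found by Kajigaya \cite{ka}. What (c) adds is that there is no stable torus nearby.

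Two questions are left open. For $n\geq4$ we do not know whether the radii can always be kept outside the range of (a). We also do not know whether the exceptional classes in (b) contain stable tori of some other shape.

\section{Geometric Preliminaries}

\subsection{Darboux Charts}\label{sec:charts}

On $\C^n$ write $\mathring g(v,w)+\mi\,\om(v,w)=\sum\bar v_jw_j$. For any compatible metric on $M$, there are a ball in $\C^n$ and symplectic embeddings $\Upsilon_\cU$ of this ball into $M$, smooth in $\cU\in\UM$, such that $\dif\Upsilon_\cU(0)=\cU$ and $\Upsilon_{\cU A}=\Upsilon_\cU\circ A$ for $A\in U(n)$ \cite[Proposition 3.2]{jls}. In the K\"ahler case we use the charts of \cite[\S2.2]{lee}, which also satisfy
\begin{equation}\label{eq:lee}
\Upsilon_\cU^*g=\mathring g+g_2+\mathcal O(|z|^3),\qquad g_2:=\tfrac12\operatorname{Re}\sum R_{i\bar ji'\bar l}\,z_iz_{i'}\,\dif\bar z_j\,\dif\bar z_l .
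\end{equation}
Two such families differ by maps of the form $z+\mathcal O(|z|^2)$. Changing the family therefore changes the size $\delta$ of a perturbation by $\mathcal O(\|r\|)$. Formula \eqref{eq:lee} is used only in Lemma \ref{lem:curv} and Section \ref{sec:a}.

\subsection{Product Tori in $\C^n$}

A variation $\dot u$ of a Lagrangian immersion $u$ is \emph{exact} if $\omega(\dot u,\dif u)=\dif F$ for a function $F$. Oh \cite{oh} proved that the product torus of radii $a_1,\dots,a_n$ is stationary under exact variations. He also showed that the second variation of its volume, divided by the volume, is $\sum_{k\in\Z^n}Q(k)|\hat F(k)|^2$, where
\begin{equation}\label{eq:oh}
Q(k):=\sum_i\frac{k_i^2(k_i^2-1)}{a_i^4}+\sum_{i\neq j}\frac{k_ik_j(k_ik_j+1)}{a_i^2a_j^2}.
\end{equation}
Every term is non-negative. With $e_j$ the standard basis, the zero set of $Q$ is $\cK:=\{0,\pm e_j,e_i-e_j\}$, which corresponds to translations and unitary rotations.

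We also use the following consequence of \cite[Theorem 1.1]{cs}.

\begin{thm}[Chekanov--Schlenk]\label{thm:cs}
Suppose that $r$ and $r'$ have the same smallest entry, with the same multiplicity, and that $\Gamma(r)=\Gamma(r')$. Then the product tori of radii $r$ and $r'$ are Hamiltonian isotopic inside the ball of radius $\sqrt2\max(\|r\|,\|r'\|)$.
\end{thm}

\section{Deforming the Approximate Solution}

\subsection{Rescaling}

Put
\[
\rho:=r_1,\qquad t_j:=r_j/r_{j-1},\qquad a_j:=r_j/r_1=t_2\cdots t_j,\qquad\lambda:=(\rho,\cU).
\]
Let $g_\lambda$ be the metric whose matrix at $z$ is the matrix of $\Upsilon_\cU^*g$ at $\rho z$. It is compatible with $\om$, smooth in $\lambda$ across $\rho=0$, and equal to $\mathring g$ there. The approximate solution is $\mathring u:=(a_1\me^{\mi\theta_1},\dots,a_n\me^{\mi\theta_n})$. Set $\partial_j:=\partial/\partial\theta_j$, $D_j:=a_j^{-1}\partial_j$ and $\mathring E_j:=D_j\mathring u=\mi\me^{\mi\theta_j}e_j$.

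We let $t=(t_2,\dots,t_n)$ range over a closed box $\mathcal T\subset[-1,1]^{n-1}$, so that zero and negative ratios are allowed. We call $t$ \emph{regular} if no entry vanishes. Constants, including those implied by $\lesssim$ and $\asymp$, are independent of $t\in\mathcal T$ and of $\lambda$. Integrals over tori are averages.

Fix an integer $q\geq2n+5$. Let $\|\cdot\|_j$ be the norm of $H^j(\T^n)$ in the coordinates $\theta$, and set
\[
\HH:=\bigcap_{j=0}^3C^j\big(\mathcal T;H^{q-j}(\T^n)\big).
\]
Since $q-3>n/2$, this is a Banach algebra, and composition with a smooth function is a smooth map on it. We identify a Fourier multiplier with its symbol and write $\langle k\rangle:=1+|k|$. A symbol $A(t,k)$ is \emph{admissible} if it is smooth in $t$ and $|\partial_t^\alpha A|\lesssim\langle k\rangle^{|\alpha|}$ for $|\alpha|\leq3$. Admissible symbols act boundedly on $\HH$.

A family of maps $\Phi(\lambda,t,f)$, defined for small $\rho$ and small $f\in H^q$, is \emph{admissible} if substituting $f=f(t)$ gives an $\HH$-valued smooth function of $\lambda$ and of small $f\in\HH$. Taking $f$ constant in $t$ shows that any fixed number of derivatives in $(\lambda,f)$ are then bounded uniformly in $t$, for $\rho$ and $f$ small. Admissibility is preserved by products and compositions. It is preserved by the implicit function theorem when the linearization is a symbol with admissible inverse.

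\subsection{A Uniform Parametrization}

For $k\neq0$ let $\xi_j:=k_j/a_j$, and let $p$ be the largest index with $k_p\neq0$. For $k\notin\cK$ define a second index $p'$ as follows: $p'=p$ if $|k_p|\geq2$, and otherwise $p'$ is the largest index below $p$ with $k_{p'}\neq0$. Put
\[
\eta:=(a_p\xi_j)_{j\leq p},\qquad\eta':=(a_{p'}\xi_i)_{i\leq p'},\qquad\nu:=\frac{|\eta||\eta'|}{a_pa_{p'}},\qquad\text{so that}\qquad\nu^2=\sum_{i\leq p',\,j\leq p}\xi_i^2\xi_j^2 .
\]
The vectors $\eta$ and $\eta'$ have length at least one, and they are polynomial in $t$ with coefficients $\mathcal O(|k|)$. Hence $\eta/|\eta|$ and $\eta'/|\eta'|$ are admissible. It follows that $\xi_i\xi_j/|\xi|^2$ is admissible, and that $\xi_i\xi_j/\nu$ is admissible when $\min(i,j)\leq p'$.

Let $\cH_j$ be the symbol $1-\operatorname{sgn}k_j$. We deform $\mathring u$ to $u=\mathring u+v$, where
\begin{equation}\label{eq:gauge}
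v_j=\me^{\mi\theta_j}\cH_jx_j,\qquad x:\T^n\to\R^n .
\end{equation}
Then $x_j=\om(v,\mathring E_j)$. Put $\alpha_j:=\frac12\om(v,D_jv)$. Up to an exact form, the pull-backs of the Liouville form by $u$ and by $\mathring u$ differ by $\sum(x_j+\alpha_j)a_j\dif\theta_j$. So $u$ is Lagrangian with the same enclosed areas as $\mathring u$ precisely when $\Pi(x+\alpha)=0$. Here $\Pi$ is the matrix symbol $\delta_{ij}-\xi_i\xi_j/|\xi|^2$, taken to be the identity at $k=0$.

Let $\mathcal E$ be the space of real $f\in H^q$ whose Fourier coefficients vanish on $\cK$. For $f\in\mathcal E$ we impose
\begin{equation}\label{eq:chart}
x=D\nu^{-1}f-\Pi\alpha .
\end{equation}

\begin{prop}\label{prop:chart}
For regular $t$ and small $f\in\mathcal E$, equations \eqref{eq:gauge} and \eqref{eq:chart} have a unique solution $u_f=\mathring u+v$ with $\|Dv\|_q$ small, and $\|v\|_q+\|Dv\|_q\lesssim\|f\|_q$. The maps $u_f$ and $E_j:=D_ju_f$ extend to admissible maps on $[-1,1]^{n-1}$, and they satisfy
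\begin{equation}\label{eq:ident}
\partial_ju_f=a_jE_j,\qquad\om(E_i,E_j)=0,\qquad\int E_j\,\dif\theta_j=0,\qquad\int\om(\partial_j^{-1}E_j,E_j)\,\dif\theta_j=1 .
\end{equation}
\end{prop}

\begin{proof}
Put $P_i:=D_iv$, with components $P_{ij}$. We have $D_l\alpha_j-D_j\alpha_l=\om(P_l,P_j)$, and $\alpha_j$ has the same $\theta_j$-average as $\frac12a_j\om(\partial_j^{-1}P_j,P_j)$. Differentiating \eqref{eq:gauge} therefore turns the system into $P=\cB f+\cQ(P)$, where
\begin{equation}\label{eq:BQ}
\begin{aligned}
(\cB f)_{ij}&:=-\me^{\mi\theta_j}\cH_j\frac{(k_i+\delta_{ij})\xi_j}{a_i\nu}f,\\
\cQ(P)_{ij}&:=-\me^{\mi\theta_j}\cH_j\Big[\mathbf 1_{k_i\neq0}\Big(1+\frac{\delta_{ij}}{k_i}\Big)\sum_l\frac{\xi_i\xi_l}{|\xi|^2}\om(P_l,P_j)+\frac{\mi}{2}\delta_{ij}\mathbf 1_{k_j=0}\,\om(\partial_j^{-1}P_j,P_j)\Big].
\end{aligned}
\end{equation}
The symbol in $\cB$ vanishes unless $i\neq j$ and $k_ik_j\neq0$, or $i=j$ and $k_j\leq-2$. In both cases $\min(i,j)\leq p'$, so all the symbols in \eqref{eq:BQ} are admissible. The contraction principle in $\HH$ now gives an admissible solution $P$.

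For regular $t$, each iterate starting from $P=0$ equals $Dv$ for some $v$ of the form \eqref{eq:gauge} with average zero. The same is true of the limit. We recover $v$ by the admissible formula $\hat v(k)=a_p\hat P_p(k)/(\mi k_p)$. The identities \eqref{eq:ident} hold for regular $t$ by construction, and for all $t$ by continuity.
\end{proof}

If $i\leq p'$ and $|k_i|=1$, then $i<p$ and $\xi_i^4\leq\xi_i^2\xi_p^2$. Considering the frequencies $k$ and $-k$ together in \eqref{eq:BQ}, we conclude that
\begin{equation}\label{eq:Blower}
\|f\|_j\lesssim\|\cB f\|_j\qquad\text{for every }j.
\end{equation}

\subsection{The Equation to Solve}

The normalized volume of $\Upsilon_\cU(\rho u_f)$ is
\[
V(\lambda,t,f):=\int_{\T^n}L,\qquad L:=\sqrt{\det g_\lambda(u_f)(E_i,E_j)} .
\]
Let $\mathcal I$ be the symbol that recovers $v$ from $P$. The $L^2$-gradient of $V$ in $f$ is
\[
\nabla V=\cB^*\big(1-\dif\cQ(P)^*\big)^{-1}(L_E+\mathcal I^*L_u).
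\]
Thus both $V$ and $\nabla V$ are admissible. Note that $V$ is unchanged if $\cU$ is multiplied by an element of $\mathit{Diag}$ and $f$ is translated by the corresponding angles.

The next lemma shows that the parametrization misses no nearby torus. For fixed $t$, the construction of $u_f$ works in $H^{q'}$ for any $q'>n/2$.

\begin{lemma}\label{lem:slice}
Let $n+1\leq q'\leq q$, and let $\rho,\delta>0$ be small, independently of $t\in(0,1]^{n-1}$. Every $\delta$-perturbation of $\Sigma_r(\cU)$, measured in $C^{q'+3}$, is a reparametrization of $\Upsilon_{\cU'}(\rho u_f)$ for some $\cU'$ and some $f$ with $\|f\|_{q'}\lesssim\delta$. The pair $(\cU',f)$ is a $C^2$ function of the perturbation, and it equals $(\cU,f)$ for the perturbation $\Upsilon_\cU(\rho u_f)$.
\end{lemma}

\begin{proof}
Any $w:\T^n\to\C^n$ can be written uniquely as $w_j=\me^{\mi\theta_j}(\cH_jx_j+\mi\zeta_j)$ with $x$ and $\zeta$ real. Define $\mathcal Gw:=(\zeta,A,z_0)$, where $z_0:=\int w$ and $A$ is the skew-Hermitian matrix with zero diagonal given by
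\[
A_{ji}:=\frac{a_i\hat w_j(e_i)-a_j\overline{\hat w_i(e_j)}}{a_i^2+a_j^2}.
\]
Then $\mathcal Gw=0$ exactly when $\zeta=0$ and $\xi\cdot\hat x(k)=0$ for all $k\in\cK$. Give the triples the norm
\[
\sum_j\big(\|D\zeta_j\|_{q'}+a_j^{-1}\|\zeta_j\|_{q'}\big)+|A|+|z_0| .
\]
The function $\zeta_j$ involves only the coefficients of $w_j$ with $k_j\geq1$. Hence $\|\mathcal Gw\|\lesssim|\int w|+\|Dw\|_{q'}$.

Write the perturbation as $\Upsilon_\cU(\rho u)$. Given a small triple, transport $\cU$ along the geodesic with initial velocity $-\rho\,\cU z_0$ and multiply by $\me^{-A}$, to obtain a frame $\cU'$. The symplectic map $\Theta(z):=\rho^{-1}\Upsilon_{\cU'}^{-1}\Upsilon_\cU(\rho z)$ equals $\me^A(z+z_0)+\mathcal O(\rho)$ with all derivatives. Put $\phi(\theta):=(\theta_j+\zeta_j/a_j)_j$ and consider the map
\[
(\zeta,A,z_0)\longmapsto\mathcal G(\Theta\circ u\circ\phi-\mathring u).
\]
Because $D_j(u\circ\phi)=\sum_i(\delta_{ij}+D_j\zeta_i)(D_iu)\circ\phi$, this map is $C^2$ with uniform bounds. Its value at zero is $\mathcal O(\delta)$. Up to $\mathcal O(\rho+\delta)$, its derivative there is $\mathcal G(\sum\zeta_j\mathring E_j+A\mathring u+z_0)$. This operator is block triangular with identity diagonal, so the map has a unique small zero, of size $\mathcal O(\delta)$.

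The resulting $v=\Theta\circ u\circ\phi-\mathring u$ satisfies $\mathcal Gv=0$ and $\Pi(x+\alpha)=0$. Hence it satisfies \eqref{eq:gauge} and \eqref{eq:chart} for some $f$. The assertions about $f$ follow from $\cB f=P-\cQ(P)$ and \eqref{eq:Blower}.
\end{proof}

\begin{prop}\label{prop:crit}
Let $t\in(0,1]^{n-1}$ and let $\rho>0$ and $f\in\mathcal E$ be small. If $(\cU,f)$ is a critical point of $V$ on $\UM\times\mathcal E$, then $\Upsilon_\cU(\rho u_f)$ parametrizes a smooth, embedded, Hamiltonian stationary torus that is Hamiltonian isotopic to $\Sigma_r(\cU)$. If the Hessian of $V$ at $(\cU,f)$ is non-negative, then this torus is Hamiltonian stable.
\end{prop}

\begin{proof}
In the metric $\sum a_j^2\dif\theta_j^2$, the map $\mathring u$ shrinks distances by a factor of at worst $2/\pi$, while $v$ has small Lipschitz constant. So $u_f$ is an embedding.

By Lemma \ref{lem:slice} with $q'=n+1$, the images of the torus under a Hamiltonian flow are represented by a $C^2$ path through $(\cU,f)$ with values in $\UM\times H^{q'}$. Since $H^q$ is dense in $H^{q'}$, stationarity and stability follow. In a local Lagrangian graph, stationarity is a quasilinear elliptic equation of fourth order \cite{jls}, so the torus is smooth.

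The map $f\mapsto(\me^{-\mi\theta_j}v_j)_j$ is smooth and commutes with translations. Hence $u_{f'}$ is smooth whenever $f'$ is, and $u_{sf'}$, $0\leq s\leq1$, is then an exact Lagrangian isotopy. If $f'$ is close enough to $f$, the image of $u_{f'}$ is the graph of an exact form in a Weinstein neighbourhood of our torus. This gives the Hamiltonian isotopy.
\end{proof}

\section{Analysis of the Volume Functional}

\subsection{The Unperturbed Hessian}

By \eqref{eq:oh}, at $\rho=0$ and $f=0$ the gradient of $V$ vanishes and its Hessian is the admissible symbol $\mu:=Q/\nu^2$.

\begin{lemma}\label{lem:mu}
For $k\notin\cK$ we have $\mu\asymp1$ unless $k_{p'}k_p=-1$. If $k_{p'}=1$ and $k_p=-1$, then
\[
\mu(\pm k)\gtrsim\min\Big\{1,\ \sum_{i<p'}\frac{k_i(k_i-1)a_{p'}^2+k_i^2a_p^2}{a_i^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Each non-zero term of $Q$ is comparable to the corresponding term $\xi_i^2\xi_j^2$ of $\nu^2$. The remaining terms of $\nu^2$ have $|k_i|=|k_j|=1$, so they are at most $(a_pa_{p'})^{-2}$. Thus $\nu^2\asymp Q+(a_pa_{p'})^{-2}$. If $k_{p'}k_p\neq-1$, then $Q\geq(a_pa_{p'})^{-2}$. Otherwise the terms $(i,p)$ and $(i,p')$ of $Q$ give
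\[
a_p^2a_{p'}^2Q\geq2\sum_{i<p'}a_i^{-2}\big(k_i(k_i-1)a_{p'}^2+k_i(k_i+1)a_p^2\big).
\]
The bound follows because $a_{p'}^2\geq a_p^2$.
\end{proof}

Now choose $1\leq m<n$. We view the torus as a family of $(n-m)$-tori over an $m$-torus, and write $\theta=(\theta',\theta'')$ and $k=(k',\kappa)$ accordingly. Put
\[
\tau:=t_{m+1},\qquad b_j:=t_{m+2}\cdots t_j\quad(j>m),\qquad b:=b_n,\qquad\sigma:=\frac{\tau\langle k\rangle}{(1+\tau^2\langle k\rangle^2)^{1/2}} .
\]
The symbol $\sigma$ is admissible. With $|\kappa|_1:=\sum|\kappa_j|$, we divide the frequencies into four types.
\begin{center}
\begin{tabular}{ll}
Type B (motions of the base): & $|\kappa|_1\leq1$.\\
Type R (rotations of the fibres): & $\kappa=e_i-e_j$ with $i\neq j$.\\
Type S (linear stretching of the fibres): & $\kappa=\pm(e_i+e_j)$, with $i=j$ allowed.\\
Type H (higher deformations of the fibres): & $|\kappa|_1\geq3$.
\end{tabular}
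\end{center}
A subscript B, R or H on a function denotes its component of that type. Let $\mathcal C$ be the finite set of frequencies $\pm(k',-e_j)\notin\cK$ with $j>m$ and $k'\in\{0,1\}^m$. The following bounds are read off from Lemma \ref{lem:mu}.

\begin{cor}\label{cor:mu}
Let $k\notin\cK$.
\begin{enumerate}
\item[\rm(i)] If $m=1$, then $\mu\gtrsim1$ on types B and S, $\mu\gtrsim b^2$ on type H, and $\mu\gtrsim b^2\sigma^2$ on type R.
\item[\rm(ii)] If $m=1$ and $n=3$, the factors $b^2$ in {\rm(i)} can be omitted, except at $k=\pm(1,1,-1)$.
\item[\rm(iii)] If the ratios other than $\tau$ are bounded away from zero, then $\mu\gtrsim\sigma^2$ on type R, and $\mu\gtrsim1$ on all other frequencies outside $\mathcal C$.
\end{enumerate}
\end{cor}

\subsection{The Collapsed Functional}

We next study $V$ near $\tau=0$, beginning with a symmetry.

\begin{lemma}\label{lem:even}
The functional $V$ is unchanged if $\tau$ is replaced by $-\tau$ and the type H coefficients of $f$ are multiplied by $(-1)^{|\kappa|_1}$.
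\end{lemma}

\begin{proof}
Adding $\pi$ to each entry of $\theta''$ takes $\mathring u$ to the approximate solution for $-\tau$. It preserves the form of \eqref{eq:gauge} and \eqref{eq:chart}, and it multiplies the coefficients of $\nu^{-1}f$ by $(-1)^{|\kappa|_1}$. The symbol $\nu$ changes sign with $\tau$ exactly when $|\kappa|_1=1$.
\end{proof}

\begin{prop}\label{prop:collapse}
Suppose that $\tau=0$ and that the other ratios are positive.
\begin{enumerate}
\item[\rm(i)] The map $u_f$ is an isotropic torus $\gamma(\theta')$ that depends only on $f_{\rm B}$. Its last $n-m$ components $w$ are given by
\[
\hat w_j(k')=-2\mi\,\hat f(k',-e_j)\big/|(\xi_1,\dots,\xi_m)|,\qquad k'\neq0,
\]
and have average zero. Its first $m$ components satisfy \eqref{eq:gauge} and \eqref{eq:chart} on $\T^m$, with $f$ replaced by its $\theta''$-average and with $\frac12\om(w,D_jw)$ included in $\alpha_j$. We write $V_{\rm B}(\lambda,f_{\rm B})$ for the normalized $m$-volume of $\gamma$.
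\item[\rm(ii)] For small $\rho$, $f_{\rm B}$, and $\psi$ of type R, there is $\chi$ of type S, smooth in these data and with $\|\chi\|_q\lesssim|\rho|+\|f_{\rm B}\|_q+\|\psi\|_q$, such that
\[
V=V_{\rm B}\quad\text{and}\quad\nabla V=\nabla V_{\rm B}\qquad\text{at }f=f_{\rm B}+\psi+\chi .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:ident}, $u_f$ and $P_1,\dots,P_m$ do not depend on $\theta''$. Let $i\leq m$. At $\tau=0$, the symbol $\xi_i\xi_l/|\xi|^2$ vanishes unless $\kappa=0$ and $l\leq m$. The symbol $\xi_i\xi_j/\nu$ vanishes if $|\kappa|_1\geq2$, and also if $\kappa\neq0$ and $j\leq m$. For $l\leq m<j$, the function $\om(P_l,P_j)$ has $\theta''$-average zero. Substituting these facts into the rows $i\leq m$ of \eqref{eq:BQ} gives (i).

(ii) The space $N:=(T\gamma)^{\om}/T\gamma$ inherits a Hermitian structure with metric $g_N$ from $g_\lambda$. For $i,j>m$ we have $b_j\partial_iE_j=b_i\partial_jE_i$ by continuity. So for each $\theta'$ the vectors $b_jE_j$, $j>m$, are the derivatives of a torus in $(T\gamma)^{\om}$. We call its projection to $N$ the \emph{fibre}. By \eqref{eq:ident}, the fibre is Lagrangian and its circles enclose the areas $\pi b_j^2$. Moreover $V$ is the integral, against the normalized volume element of $\gamma$, of the normalized volume of the fibre. If the fibre is a unitary image of the product torus, then this volume is one and its first variation under any change of $f$ is zero. It therefore suffices to make every fibre such an image.

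Suppose $f$ has no type H component. We claim that for each $i>m$, $P_i$ is a combination of $\me^{\pm\mi\theta_i}$ with coefficients depending on $\theta'$. We check that $P\mapsto\cB f+\cQ(P)$ preserves this property, together with the independence of $P_1,\dots,P_m$ of $\theta''$. The rows $i\leq m$ were examined in (i). Let $i>m$ and consider the entry $(i,j)$ of \eqref{eq:BQ}.
\begin{itemize}
\item If $j\leq m$, only frequencies with $|\kappa|_1\leq1$ and $k_i\neq0$ contribute.
\item If $j>m$ and $k_j<0$, the output frequency $\kappa+e_j$ has length at most one and non-zero $i$-th entry.
\item If $j>m$ and $k_j=0$, the functions $\om(P_l,P_j)$ do not contribute, and $\om(\partial_j^{-1}P_j,P_j)$ is independent of $\theta''$.
\end{itemize}
This proves the claim.

Hence $E_i=T\mathring E_i$ for $i>m$, where $T(\theta'):\C^{n-m}\to(T\gamma)^{\om}$ is real-linear. By \eqref{eq:ident} it is symplectic, so $T^*g_N$ is compatible with $\om$. Such a metric equals $\mathring g$ as soon as its anti-invariant part under multiplication by $\mi$ vanishes.

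We solve this last equation for $\chi$. Let $\chi_{ij}(\theta')$ be the coefficient of $\me^{-\mi(\theta_i+\theta_j)}$ in $\chi$. By \eqref{eq:BQ},
\[
(\cB\chi)_{ij}=-2c_{ij}\chi_{ij}\me^{-\mi\theta_i}\qquad(i,j>m)
\]
with constants $c_{ij}=c_{ji}\in[\frac12,1]$, and the other entries of $\cB\chi$ vanish. At $\rho=0$ and $f=0$, the variation of $T$ is thus an arbitrary antilinear map with symmetric matrix. The linearized equation is therefore an isomorphism with uniformly bounded inverse, and the implicit function theorem in $H^q(\T^m)$ applies.
\end{proof}

We will need one example. Let $m=2$ and let $f=c$ have its frequencies in $\mathcal C=\{\pm(1,1,-e_j)\}$. Then part (i) gives
\begin{equation}\label{eq:example}
\gamma=\Big(\sqrt{1-|w_0|^2}\,\me^{\mi\theta_1},\ \sqrt{a_2^2-|w_0|^2}\,\me^{\mi\theta_2},\ w_0\me^{\mi(\theta_1+\theta_2)}\Big),
\end{equation}
where $w_0\in\C^{n-2}$ is linear in $c$ and $|w_0|\asymp a_2|c|$. At $\rho=0$ we find $V_{\rm B}=(1-|w_0|^4/a_2^2)^{1/2}$.

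\subsection{The Terms of Third Order}

To reach the full range in part (a), we must show that the cubic terms of $V$ degenerate along with its Hessian. Let $K_i$ be the symbol equal to $(1-1/k_i)^{1/2}$ for $k_i\neq0$ and to zero for $k_i=0$. Define the \emph{strain} $\cS(f):=(s,s')$ by
\[
s_{ij}:=\mathring g(E_i,E_j)-\delta_{ij},\qquad s'_{ij}:=\me^{-\mi\theta_j}K_iP_{ij}.
\]
The last identity in \eqref{eq:ident} gives $\sum_k|\hat E_i(k)|^2/k_i=1$. Since $K_i\mathring E_i=0$, we obtain, as in Hurwitz's proof of the isoperimetric inequality,
\begin{equation}\label{eq:hurwitz}
\int s_{ii}=\sum_j\int|s'_{ij}|^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:strain}
V\big|_{\rho=0}=1+\int\Psi(\cS),\qquad\Psi(s,s'):=\sqrt{\det(1+s)}-1-\tfrac12\operatorname{tr}s+\tfrac12|s'|^2 ,
\end{equation}
and $\Psi$ has no constant or linear term. Expand $\cS(f)=\cS_1f+\cS_2(f,f)+\cdots$, with $\cS_2$ symmetric.

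\begin{lemma}\label{lem:strain}
The operator $\cS_1$ is a Fourier multiplier with $|\cS_1|\lesssim\mu^{1/2}$. If $m=1$ and $\tau=0$, then $\cS_2(\psi,\psi')$ is of type S whenever $\psi$ and $\psi'$ are of type R.
\end{lemma}

\begin{proof}
By \eqref{eq:BQ}, the $(i,j)$ entries of $\cS_1$ are symbols of size $\mathcal O(|\xi_i\xi_j/\nu|)$. We must check that they vanish when the corresponding term of $Q$ does. For $i=j$ they vanish if $|k_j|\leq1$. For $i\neq j$, the symbol of $s_{ij}$ contains the factor $\operatorname{sgn}k_i+\operatorname{sgn}k_j$, and that of $s'_{ij}$ contains $K_i\cH_j$. Both vanish when $k_ik_j=-1$.

Now apply Proposition \ref{prop:collapse}(ii) with $\rho=0$ and $f_{\rm B}=0$. Then $P_1=0$, and \eqref{eq:BQ} gives $P_{i1}=0$ for all $i$. So $T$ is a unitary transformation of $\C^{n-1}$, and $\cS(\psi+\chi)=0$. Since $\cS_1$ preserves types and is injective on type S, the linear part of $\chi$ is zero. Its quadratic part $\chi_2$ then satisfies $\cS_2(\psi,\psi)=-\cS_1\chi_2$. Polarization completes the proof.
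\end{proof}

In the K\"ahler case, \eqref{eq:lee} gives $V=V|_{\rho=0}+\rho^2V_2(\cU,f)+\rho^3V_3(\cU,f)+\mathcal O(\rho^4)$.

\begin{lemma}\label{lem:curv}
Let $M$ be K\"ahler and $m=1$. Then $V_2(\cU,0)=-\frac14\mathcal F_a([\cU])$ and $V_3(\cU,0)=0$. Furthermore $\nabla V_2(\cU,0)=\cS_1^*Y_0$, where $Y_0$ is a trigonometric polynomial of bounded degree. Its coefficients are bounded linear functions of the curvature, and those of types R and H are $\mathcal O(\tau)$.
\end{lemma}

\begin{proof}
We have
\[
V_2=\frac12\int\sqrt{\det(1+s)}\,\sum_{j,l}\big((1+s)^{-1}\big)_{jl}\,g_2(u_f)(E_j,E_l),
\]
which gives the stated value at $f=0$. The integrand of $V_3(\cU,0)$ changes sign when $\pi$ is added to every angle, so its integral vanishes.

Let $\dot v$ be the linearization of $v$ at $f=0$. Its coefficients at the frequencies $e_1,\dots,e_n$ vanish, because $\hat f=0$ on $\cK$. The component $R_{i\bar ji'\bar l}$ contributes to the derivative of $V_2$ in three ways.

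Varying $s$ pairs $\cS_1f$ with a multiple of $a_ia_{i'}$ at the frequencies $\pm(e_i+e_{i'}-e_j-e_l)$. If $i=i'=1$ these frequencies have type B or S. Otherwise $|a_ia_{i'}|\leq|\tau|$.

Varying $E_j$ gives a multiple of $a_ia_{i'}$ times the coefficient of $D_j\dot v_l$ at $e_i+e_{i'}-e_j$. This is zero if $j\in\{i,i'\}$. Otherwise $K_j=\sqrt2$ at this frequency, so the term is a pairing with the linearization of $s'_{jl}$, of the kind just described.

Varying $u_f$ gives multiples of $a_{i'}$ times the coefficient of $\dot v_i$ at $2e_j-e_{i'}$, and similarly with $i$ and $i'$ exchanged. This is zero if $i'=j$. Otherwise $K_j=1/\sqrt2$, and the term is a multiple of $a_{i'}a_j=\mathcal O(\tau)$ times a coefficient of the linearization of $s'_{ji}$.
\end{proof}

\subsection{The Terms of Fourth Order}

At $\tau=0$ the Hessian vanishes on $\mathcal C$. We now show that volume can be decreased in all these directions, provided the radii of the base are well chosen.

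\begin{prop}\label{prop:quartic}
For each $m\geq2$ there are integers $N_1>\dots>N_m=1$ with the following property. Let $\rho=\tau=0$ and $a_j^2=N_j/N_1$ for $j\leq m$. For every small $c$ with frequencies in $\mathcal C$, there is $y_0\in\mathcal E$, independent of $\theta''$ and of size $\mathcal O(|c|^2)$, such that $V_{\rm B}(c+y_0)\leq1-|c|^4/C$.
\end{prop}

\begin{proof}
Indices run from $1$ to $m$, and $\|\cdot\|$ is the $L^2$ norm. By Proposition \ref{prop:collapse}(i), the frequencies of $w$ lie in $\{0,1\}^m$ and have at least two non-zero entries, and $\|w\|\asymp|c|$. Take $y_0$ quadratic in $c$, with frequencies in $\{-1,0,1\}^m$. Then $a_jx_j=X_j+\mathcal O(|c|^4)$, where
\[
X_j=\partial_jF-\tfrac12\om(w,\partial_jw).
\]
Here $F$ is real, it has frequencies in $\{-1,0,1\}^m$, and its coefficients outside $\cK$ can be prescribed through $y_0$.

The $\theta_j$-average of $X_j$ is $-\frac12|\partial_jw|^2$, and this gives $s_{jj}=\mathcal O(|c|^4)$. Expanding the determinant and using \eqref{eq:hurwitz}, we obtain
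\[
2(V_{\rm B}-1)=\sum_{i<j}\frac{I_{ij}}{a_i^2a_j^2}+\mathcal O(|c|^6),\qquad
I_{ij}:=2\|\mathbf 1_{k_j=-1}\cH_iX_i\|^2+2\|\mathbf 1_{k_i=-1}\cH_jX_j\|^2-\|Z_{ij}\|^2 ,
\]
where $Z_{ij}$ is the quadratic part of $\overline{\partial_i\gamma}\cdot\partial_j\gamma$. This function is real, because $\gamma$ is isotropic. By \eqref{eq:gauge},
\[
Z_{ij}=\overline{\partial_iw}\cdot\partial_jw+k_j(1-k_i)X_i-k_i(1+k_j)X_j .
\]
The first term has $k_i\leq0\leq k_j$, and its part with $k_i=k_j=0$ is $|\partial_i\partial_jw|^2$. At the frequencies with
\[
(k_i,k_j)=(1,-1),\quad(1,0),\quad(0,-1),\quad(1,1),\quad(-1,-1)
\]
the coefficients of $Z_{ij}$ are therefore $0$, $-\hat X_j$, $-\hat X_i$, $-2\hat X_j$ and $-2\hat X_i$ respectively. Reality determines the others. Hence
\[
I_{ij}=4\sum_{k_i=k_j=1}\big(|\hat X_i(k)|^2+|\hat X_j(k)|^2\big)-\int|\partial_i\partial_jw|^4 .
\]

Let $\Omega:=|w|^2$. For $k_j=\pm1$ we have $\hat X_j=\mi k_j\hat F-\frac14\hat\Omega$. Let $d(k)$ be the sum of $(a_ia_j)^{-2}$ over the pairs $i<j$ with $k_i=k_j=1$; it vanishes on $\cK$. Label each pair $\pm k\notin\cK$ so that $d(k)\geq d(-k)$, and choose $\mi\hat F(k)=\frac14\hat\Omega(k)$. With $M_{ij}:=\|\partial_i\partial_jw\|^2/(a_ia_j)$, this gives
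\begin{equation}\label{eq:quartic}
2(V_{\rm B}-1)\leq\sum_k\min\{d(k),d(-k)\}\,|\hat\Omega(k)|^2-\sum_{i<j}M_{ij}^2+\mathcal O(|c|^6).
\end{equation}

Consider a non-zero term of the first sum. Let $\{i,j\}$ and $\{i',j'\}$ give the largest summands of $d(k)$ and $d(-k)$. These pairs are disjoint, and the Cauchy--Schwarz inequality gives $|\hat\Omega(k)|\leq\|\partial_i\partial_jw\|\,\|\partial_{i'}\partial_{j'}w\|$. So the term is at most
\[
m^2\min\Big\{\frac{a_ia_j}{a_{i'}a_{j'}},\frac{a_{i'}a_{j'}}{a_ia_j}\Big\}M_{ij}M_{i'j'} .
\]
Take $N_j:=N^{2^{m-j}-1}$ with $N:=(2\cdot3^mm^2)^2$. Products $a_ia_j$ belonging to different pairs then differ by a factor of at least $N^{1/2}$. The first sum in \eqref{eq:quartic} has at most $3^m$ terms, so it is at most half the second. The second sum is comparable to $|c|^4$.
\end{proof}

\section{Solving the Hamiltonian Stationary Equation}

\subsection{Outline}

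By Proposition \ref{prop:crit}, we must find critical points of $V$ on $\UM\times\mathcal E$. We do so in three steps.

\paragraph*{Step 1.} We minimize over frequencies at which $\mu$ is bounded below, keeping track of the dependence on $\tau$.

\paragraph*{Step 2.} We minimize over the remaining frequencies of types R and H. The gradient in these directions vanishes at $\tau=0$, and this compensates for the small eigenvalues.

\paragraph*{Step 3.} What remains is a function of the frame and possibly of finitely many Fourier coefficients. We show that it has an interior extremum.

\medskip
Positivity of Hessians will come from an observation of Lax \cite{lax}: a bounded operator $A$ on $H^q$ that is symmetric for a continuous inner product, with norm $|\cdot|$, satisfies $|Af|\leq\|A\|_{H^q\to H^q}|f|$. Indeed, for $|f|=1$ the Cauchy--Schwarz inequality gives $|Af|^{2^j}\leq|A^{2^j}f|$, and we let $j\to\infty$.

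\subsection{Solving the Projected Problem}

Let $\mathcal T$ be a box in which $\tau$ ranges over $[-1,1]$ and the other ratios range over subintervals of $[0,1]$. Let $\Lambda=-\Lambda$ be a set of frequencies outside $\cK$ that contains all those of type S and none of type R. Suppose that $\mu\gtrsim1$ on $\mathcal T\times\Lambda$. Write
\[
f=y+c+\psi+\varphi,
\]
where $y$ has its frequencies in $\Lambda$, and $c,\psi,\varphi$ are the remaining components of types B, R and H.

\begin{prop}\label{prop:step1}
For small $\rho,c,\psi,\varphi$, the functional $V$ has a unique small critical point in $y$. This point is admissible as a function of the other variables, and it is a minimum with positive Hessian. Let $\bar V$ and $G$ be the values of $V$ and $\nabla V$ there, so that $G=\nabla\bar V$. When $\varphi=0$, the function $\bar V$ is even in $\tau$. When $\varphi=0$ and $\tau=0$, we have $G_{\rm R}=G_{\rm H}=0$ and
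\begin{equation}\label{eq:limit}
\bar V=\min_{y_{\rm B}}V_{\rm B}(\lambda,c+y_{\rm B}),
\end{equation}
where the minimum is over a fixed small ball.
\end{prop}

\begin{proof}
The symbol $\mu^{-1}$ is admissible on $\Lambda$, so the implicit function theorem gives $y$. The Hessian in $y$ differs from $\mu$ by a symmetric operator that is small on $H^q$, hence small on $L^2$. So $V$ is strictly convex in $y$ on a small ball. Evenness follows from Lemma \ref{lem:even} and uniqueness.

Let $\tau=0$; by continuity we may assume that the other ratios are positive. By Proposition \ref{prop:collapse}(ii), the Hessian of $V_{\rm B}$ at the origin is also $\mu$. The same argument then gives a critical point $y_{\rm B}$ attaining the minimum in \eqref{eq:limit}. Choose $\chi$ for $c+y_{\rm B}$ and $\psi$ as in that proposition. Then $\nabla V=\nabla V_{\rm B}$ is of type B and has no component in $\Lambda$. By uniqueness $y=y_{\rm B}+\chi$, and the assertions follow.
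\end{proof}

For $\tau>0$ we now rescale. Put
\[
\varphi=\sigma\tilde\varphi,\qquad h:=\psi+\varphi,\qquad\tilde h:=\psi+\tilde\varphi,\qquad\tilde G:=\sigma^{-2}G_{\rm R}+\sigma^{-1}G_{\rm H}.
\]
Let $\tilde\mu$ equal $\mu/\sigma^2$ on type R and $\mu$ on type H. Then $\tilde G$ is the gradient of $\bar V$ in $\tilde h$ for the inner product $\langle\sigma\,\cdot,\sigma\,\cdot\rangle_{L^2}$.

\begin{prop}\label{prop:step2}
The map $(\lambda,c,\tilde h)\mapsto\tilde G\in H^q$ is smooth. On a neighbourhood of $\rho=c=\tilde h=0$ that is independent of $t$, its derivatives up to order three are bounded independently of $t$. At $\rho=0$, its linear part is $\tilde\mu\tilde h$.
\end{prop}

\begin{proof}
Since $\sigma$ is admissible, $G(\lambda,\cdot\,,c+\psi+\sigma\tilde\varphi)$ is a smooth $\HH$-valued function of $(\lambda,c,\tilde h)$. Its components of types R and H vanish at $\tau=0$.

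We claim that the $\tau$-derivative of its type R component also vanishes there. By continuity we may assume that $\tilde\varphi$ is a trigonometric polynomial. The derivative is then
\[
\partial_\tau G_{\rm R}\big|_{\varphi=0}+\dif_\varphi G_{\rm R}\big[\langle k\rangle\tilde\varphi\big].
\]
The first term is zero by evenness. The second is zero because $\dif_\varphi G_{\rm R}=(\dif_\psi G_{\rm H})^*$, and $G_{\rm H}$ vanishes for all $\psi$ when $\tau=0$ and $\varphi=0$.

If $F\in\HH$ vanishes to order $j\in\{1,2\}$ at $\tau=0$, then Taylor's formula gives
\[
\|\sigma^{-j}F(t)\|_q\asymp\|F(t)\|_q+\tau^{-j}\|F(t)\|_{q-j}\lesssim\|F\|_\HH .
\]
Thus $\tilde G$ is the composition of one smooth map with a uniformly bounded family of linear maps.
\end{proof}

The implicit function theorem and Lax's observation now give the following.

\begin{cor}\label{cor:step2}
Suppose that $\tilde\mu\gtrsim1$ on a symmetric set of the frequencies of $\tilde h$. Then $\bar V$ has a unique small critical point in the corresponding component of $\tilde h$, on a neighbourhood independent of $t$. It is a minimum with positive Hessian. It is smooth and uniformly Lipschitz in $\lambda$ and the remaining components, and it vanishes when $\rho$ and these components do.
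\end{cor}

\subsection{Locating the Tori}\label{sec:a}

We now prove part (a) of the Main Theorem. Take $q=\ell+n$, $m=1$ and $\mathcal T=[-1,1]\times[0,1]^{n-2}$. Let $\Lambda$ consist of all frequencies of types B and S outside $\cK$, so that $c$ is absent. Corollary \ref{cor:mu}(i) gives only $\tilde\mu\gtrsim b^2$, where $b=r_n/r_2$ may be small. The hypothesis of (a) reads $\rho\leq\eps b$. We take as unknown $\beta:=\tilde\mu^{1/2}\tilde h=\sigma^{-1}\mu^{1/2}h$.

\begin{prop}\label{prop:solve}
If $M$ is K\"ahler and $\rho\leq\eps b$, then $\tilde G=0$ has a unique solution with $\|\beta\|_q\leq C\rho^2$. It is smooth in $\cU$, and the Hessian of $\bar V$ in $h$ is positive there.
\end{prop}

\begin{proof}
Let $\pi$ be the projection onto the frequencies of $h$, and put $\|F\|_{(j)}:=\|\sigma^{-j}F\|_q$. We have
\[
\|FF'\|_{(1)}\lesssim\|F\|_{(1)}\|F'\|_q,\qquad\|FF'\|_{(2)}\lesssim\|F\|_{(1)}\|F'\|_{(1)} .
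\]
The same bounds hold for $\cS_2$ and its transposes, which are built from products and admissible symbols. By Lemma \ref{lem:strain},
\[
\|\cS_1h\|_{(1)}\lesssim\|\beta\|_q,\qquad\|h\|_q+\|\varphi\|_{(1)}\lesssim\|\tilde h\|_q\lesssim b^{-1}\|\beta\|_q .
\]

Since $V$ has no term linear in $\rho$ and its Hessian at the origin is a multiplier, we have $y=\mathcal O(\rho^2+\|h\|_q^2)$, and $y$ does not contribute to $G$ at second order. By \eqref{eq:strain} and Lemma \ref{lem:curv}, the part of $G$ of second order in $(\rho,h)$ is $\pi(\cS_1^*Z+2Z')$, where
\[
Z:=\rho^2Y_0+\Psi''\cS_2(h,h)+\tfrac12\Psi'''(\cS_1h,\cS_1h),\qquad Z':=\cS_2(h,\cdot)^*Y,\qquad Y:=\Psi''\cS_1h .
\]
The derivatives of $\Psi$ are taken at zero, so they are constant and $Y=\pi Y$.

By Lemma \ref{lem:strain}, the bilinear operators
\[
(\psi,\psi')\mapsto\pi\cS_2(\psi,\psi')\qquad\text{and}\qquad(\psi,Y)\mapsto\big(\cS_2(\psi,\cdot)^*\pi Y\big)_{\rm R}
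\]
vanish at $\tau=0$. Hence they map $H^j\times H^j$ to $H^{j-1}$ with norm $\mathcal O(\tau)$, for $j=q$ and $j=q-1$. It follows that
\[
\|\pi\cS_2(\psi,\psi)\|_{(1)}\lesssim\|\psi\|_q^2,\qquad\big\|\big(\cS_2(\psi,\cdot)^*Y\big)_{\rm R}\big\|_{(2)}\lesssim\|\psi\|_q\|Y\|_{(1)} .
\]
The product estimates control all the other terms, and we obtain
\[
\|\pi Z\|_{(1)}\lesssim\rho^2+\|\tilde h\|_q^2+\|\beta\|_q^2,\qquad\|Z'_{\rm R}\|_{(2)}+\|Z'_{\rm H}\|_{(1)}\lesssim\|\tilde h\|_q\|\beta\|_q .
\]
Now $\tilde\mu^{-1/2}\tilde G=\sigma^{-1}\mu^{-1/2}G$, the symbol $\mu^{-1/2}\cS_1^*$ is bounded, and $\tilde\mu^{-1/2}\lesssim b^{-1}$. So the second-order part of $\tilde\mu^{-1/2}\tilde G$ is the sum of a term $\mathcal O(\rho^2)$ independent of $\beta$ and a quadratic map of $\beta$ with norm $\mathcal O(b^{-2})$.

By Proposition \ref{prop:step2}, the Taylor remainder of $\tilde G$ is $\mathcal O((\rho+\|\tilde h\|_q)^3)$, and its derivative in $\tilde h$ is $\mathcal O((\rho+\|\tilde h\|_q)^2)$. The equation $\tilde\mu^{-1/2}\tilde G=0$ therefore has the form $\beta+\mathcal R(\beta)=0$, with
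\[
\|\mathcal R(0)\|_q\lesssim\rho^2+\frac{\rho^3}{b}\lesssim\rho^2,\qquad\|\dif\mathcal R(\beta)\|\lesssim\frac{\|\beta\|_q}{b^2}+\frac1{b^2}\Big(\rho+\frac{\|\beta\|_q}{b}\Big)^2 .
\]
On a ball of radius $C\rho^2$ the last expression is $\mathcal O(\eps^2)$, so the contraction principle applies. The Hessian in $\beta$ is represented by $1+\dif\mathcal R$, which is positive by Lax's observation.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
Let $f(\cU)=y+h$ be the solution just found, and let $W(\cU):=V(\lambda,t,f(\cU))$. By uniqueness, $W$ is invariant under $\mathit{Diag}$. We have
\[
\|f\|_q\lesssim\rho^2/b=r_1^2r_2/r_n\leq\eps\rho,\qquad\|\cS_1f\|_q+\|\cS(f)\|_q\lesssim\rho^2 .
\]
By \eqref{eq:strain}, the Euclidean part of $V$ is $1+\mathcal O(\rho^4)$. By Lemma \ref{lem:curv}, $V_2(\cU,f)=-\frac14\mathcal F_a+\mathcal O(\rho^2)$ and $V_3(\cU,f)=\mathcal O(\rho)$. The same estimates hold after differentiating in $\cU$ with $f$ held fixed. Since $\nabla V=0$, this partial derivative of $V$ equals $\dif W$. Hence $\mathcal W_r:=4(1-W)$ satisfies $\|\mathcal W_r-\mathcal F_r\|_{C^1}\lesssim\rho^4$.

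A critical point of $W$ gives a critical point of $V$. Measure $h$ and $y$ from their critical values. The Hessian of $V$ is then the direct sum of the Hessian of $W$ and the positive Hessians of Propositions \ref{prop:step1} and \ref{prop:solve}. It is non-negative at a minimum of $W$. Proposition \ref{prop:crit} completes the proof.
\end{proof}

\subsection{Completing the Proof of the Main Theorem}

\begin{proof}[Proof of part {\rm(b)}]
Again take $q=\ell+n$. The metric is now only assumed to be compatible with $\omega$.

\emph{Case 1: $r_n\geq b_0r_2$ for a fixed $b_0>0$.} Choose $m=1$ and $\Lambda$ as in Section \ref{sec:a}. Then $\tilde\mu\gtrsim b_0^2$. Once $\rho$ is small in terms of $b_0$, Corollary \ref{cor:step2} eliminates all of $\tilde h$ and gives $\|f\|_q\leq C(b_0)\rho$. Minimizing over $\UM$ yields a stable stationary torus, as above. This covers all $r$ with $r_2=r_n$, and in particular the case $n=2$.

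\emph{Case 2: $\Gamma(r)$ is not cyclic.} Two of the positive numbers $r_j^2-r_n^2$ are rationally independent. The Euclidean algorithm replaces them by two positive numbers below $r_n^2$ that generate the same group. Subtracting multiples of one of these brings the other positive generators into $(0,r_n^2)$ as well. By Theorem \ref{thm:cs}, we may therefore replace $r$ by a vector whose entries lie in $[r_n,\sqrt2\,r_n]$. Then Case 1 applies.

\emph{Case 3: $r_2>r_n$ and $\Gamma(r)=d\Z$ with $d>0$.} Let $m\geq2$ be the number of radii exceeding $r_n$, and take $N_1,\dots,N_m$ from Proposition \ref{prop:quartic}. Since $N_m=1$, Theorem \ref{thm:cs} allows us to replace $r$ by the vector with
\[
r_j^2=r_n^2+N_jd\quad(j\leq m),\qquad r_j=r_n\quad(j>m).
\]
This multiplies $\|r\|$ by at most a constant depending on $n$. As $r_n^2/d\to0$, the ratios $t$ tend to a point $t^*$ at which $\tau=0$ and $a_j^2=N_j/N_1$ for $j\leq m$.

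Let $\Lambda$ consist of all frequencies outside $\cK\cup\mathcal C$ that are not of type R. By Corollary \ref{cor:mu}(iii), Proposition \ref{prop:step1} and Corollary \ref{cor:step2} apply. They eliminate $y$ and $\psi$, and leave a smooth function $W(\lambda,t,c)$ on $\UM\times\{|c|\leq c_0\}$ for a fixed small $c_0$. Let $W_0(c)$ be the right side of \eqref{eq:limit} at $\rho=0$ and $t=t^*$. It does not depend on $\psi$ or $\cU$, and $\bar V$ is Lipschitz in $(\rho,t)$. Together with Proposition \ref{prop:quartic}, this gives
\[
|W-W_0(c)|\lesssim\rho+|t-t^*|,\qquad W_0(0)=1,\qquad W_0(c)\leq1-|c|^4/C .
\]
So there is $s_0>0$ such that, if $\rho\leq s_0$ and $r_n^2/d\leq s_0$, the maximum of $W$ is not attained on $|c|=c_0$. The maximum is then a critical point, and Proposition \ref{prop:crit} gives the torus. If $r_n^2/d\geq s_0$, then $r_n/r_2$ is bounded below and Case 1 applies.

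\emph{Keeping the radii when $n=3$.} Take $m=1$, so that $\tau=t_2$, and $\mathcal T=[-1,1]\times[0,1]$. Let $\Lambda$ consist of all frequencies outside $\cK$ that are not of type R. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ has the frequencies $\pm(1,1,-1)$. By Corollaries \ref{cor:mu}(ii) and \ref{cor:step2}, we can minimize over $y$ and $\psi_1$ to obtain a function $W(\lambda,t,\psi_0)$. Its gradient in $\psi_0$ is a component of $\sigma^2\tilde G$, where $\sigma^2\lesssim\tau^2$ and $\tilde G$ is uniformly Lipschitz in $\rho$. Writing $0$ for a value of $\lambda$ with $\rho=0$, we get
\[
W(\lambda,t,\psi_0)-W(\lambda,t,0)\leq W(0,t,\psi_0)-1+C\tau^2\rho\leq\bar V(0,t,\psi_0)-1+C\tau^2\rho .
\]
The function $\bar V(0,t,\psi_0)-1$ is $C^3$ in $t$, even in $\tau$, and zero at $\tau=0$. So it differs by $\mathcal O(\tau^2t_3)$ from its value at $t_3=0$.

At $t_3=0$, apply Proposition \ref{prop:collapse}(ii) with $m=2$ and $f_{\rm B}=\psi_0$. The resulting $\chi$ has $k_3=\pm2$, so it is a competitor for $y$. By \eqref{eq:example}, $\bar V\leq1-\tau^2|\psi_0|^4/C$ there. Altogether,
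\[
W(\lambda,t,\psi_0)-W(\lambda,t,0)\leq\tau^2\big(C\rho+Ct_3-|\psi_0|^4/C\big).
\]
Given a small $\delta$, the maximum of $W$ on $\UM\times\{|\psi_0|\leq\delta\}$ is therefore interior once $\rho$ and $t_3$ are small in terms of $\delta$. It yields a stationary $C\delta$-perturbation of some $\Sigma_r(\cU)$. Case 1 covers the remaining values of $t_3$.
\end{proof}

\begin{proof}[Proof of part {\rm(c)}]
Take $q=2n+5$ and normalize the holomorphic sectional curvature to be $-4$. By Section \ref{sec:charts}, we may use the Darboux charts given in the ball model by $z\mapsto z/\sqrt{1+|z|^2}$. Then $g_\lambda$ is $U(n)$-invariant, so $V$ is invariant under translations of $f$. On vectors tangent to the spheres about the origin, $g_\lambda=\mathring g+\rho^2\om(z,\cdot)^2$.

By Lemma \ref{lem:slice}, a stationary $\eps$-perturbation corresponds to a critical point $f$ of $V$ with $\|f\|_q\lesssim\eps$. Take $m=2$, so that $a=(1,1,\tau,\dots,\tau)$ with $\tau\leq\eps\rho$. Eliminate $y$ and $\psi$ as in Case 3. By uniqueness, $f$ comes from a critical point $c$ of the reduced function $W$.

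We first compute $\bar V$ at $\tau=0$ and $\psi=0$. Translations by $(\alpha_1,\alpha_2,\alpha_1+\alpha_2,\dots,\alpha_1+\alpha_2)$ fix $c$, and therefore they fix $y$. No frequency of type B in $\Lambda$ is invariant under all of them. So $y_{\rm B}=0$, and \eqref{eq:limit} and \eqref{eq:example} give, for every small $\psi$,
\[
\bar V\big|_{\tau=0}=\sqrt{(1+\rho^2)^2-(|w_0|^2+\rho^2)^2},\qquad\langle G,c\rangle\big|_{\tau=0}\leq-\rho^2|c|^2/C .
\]
By translation invariance, $G$ vanishes at $c=\psi=0$ for all $\rho$ and $t$. Hence the eliminated variable $\psi$ is $\mathcal O(|c|)$, and with $c$ and this $\psi$ held fixed we have $\|G\|_\HH\lesssim|c|$. Since $G$ is even in $\tau$, it follows that
\[
\dif W(c)[c]\leq\big(C\tau^2-\rho^2/C\big)|c|^2 .
\]
The coefficient is negative when $\eps$ is small. Thus $c=0$ is the only critical point, and the Hessian of $W$ there is negative definite. The only stationary torus in question is therefore the one with $f=0$, and it is Hamiltonian unstable.
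\end{proof}

\end{document}
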